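\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\heading}[1]{\par\medskip\noindent{\bfseries #1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\itshape #1}\ }
\numberwithin{equation}{section}

\begin{document}

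\title[Self-absorption by double counting]{Self-absorption of Hankel systems\\
--{\MakeLowercase{ a proof by double counting}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Qiu and Wang proved that the Hankel system of a lunar monoid, and more
generally of a lunar map $\Phi$, has the hereditary self-absorption property.
Their proof builds two coupled foliations and block-diagonalizes the tensor
square of the system. We obtain the full theorem from one identity and one double
count, without decomposing any operator. The count works for every
coordinatewise injective $\Phi$ and gives
\[
\Big\|\sum_\ell c_\ell\otimes\Gamma_\ell\Big\|
\le \Big\|\sum_\ell c_\ell\otimes\Gamma_\ell\otimes\Gamma_\ell\Big\|
\le \sqrt{k}\,\Big\|\sum_\ell c_\ell\otimes\Gamma_\ell\Big\|
\]
if no point lies in more than $k$ distinct sets of the form
$\{(x,y):\Phi(a,x)=\Phi(b,y)\}$. The lunar condition is the case $k=1$.

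As a by-product, we exhibit a self-absorbing monoid which is not lunar and which
has a submonoid that is not self-absorbing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Foreword: Why is no block decomposition needed?}

\heading{I. The group case.}
Let $\lambda$ be the left regular representation of a discrete group $G$. If a
function on $G\times G$ is cut into slices along the right translates of the
diagonal, then $\lambda(g)\otimes\lambda(g)$ acts on each slice as $\lambda(g)$
does. This is the basic instance of Fell's absorption principle
\cite[Prop.~8.1]{Pis03}.

\heading{II. Rows instead of columns.}
When there are no inverses, one can try to recover this picture by following each
basis vector to its image and identifying the resulting blocks. A norm estimate
needs less. Each single coordinate of the output of a doubled Hankel matrix is a
coordinate of the output of the original matrix, applied to a slice of the input.
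This holds for any multiplication table. It then remains to count how many slices
use a given value of the input.

\section{Introduction}\label{sec-intro}

This note gives a short proof of the main theorem of Han, Qiu and Wang
\cite{HQW24}, in its most general form. We first recall their definitions.

Let $\cA,\cX,\cL$ be sets. A map $\Phi:\cA\times\cX\to\cL$ is
\emph{coordinatewise injective} if all the maps $\Phi(a,\cdot)$ and
$\Phi(\cdot,x)$ are injective. Its \emph{Hankel system} consists of the operators
$\Gamma_\ell:\ell^2(\cX)\to\ell^2(\cA)$ with matrices
\[
\Gamma_\ell(a,x)=\one(\Phi(a,x)=\ell),\qquad \ell\in\cL .
\]
They are contractions, since no row or column contains two entries equal to $1$.
The leading example is the product $\Phi(a,x)=ax$ of a cancellative monoid.

\heading{I. Self-absorption property.}

\begin{definition}[SAP and hereditary SAP]\label{def-sap}
The system $\{\Gamma_\ell\}$ has the \emph{self-absorption property} (SAP) if
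\begin{equation}\label{eq-sap}
\Big\|\sum_\ell c_\ell\otimes\Gamma_\ell\otimes\overline{\Gamma_\ell}\Big\|_{\min}
=\Big\|\sum_\ell c_\ell\otimes\Gamma_\ell\Big\|_{\min}
\end{equation}
for every finitely supported family $(c_\ell)$ in every $C^*$-algebra. It has
\emph{hereditary SAP} if $\{P\Gamma_\ell Q\}$ has SAP for all coordinate
projections $P$ on $\ell^2(\cA)$ and $Q$ on $\ell^2(\cX)$.
\end{definition}

\begin{definition}[Lunar maps and lunar monoids]\label{def-lunar}
A coordinatewise injective map $\Phi$ is \emph{lunar} if the three equalities
\[
\Phi(a,x)=\Phi(b,y),\qquad \Phi(a',x)=\Phi(b',y),\qquad \Phi(a,x')=\Phi(b,y')
\]
always imply $\Phi(a',x')=\Phi(b',y')$. A monoid is \emph{lunar} if its product
is a lunar map.
\end{definition}

\begin{mainthm}[Han--Qiu--Wang]\label{thm-main}
The Hankel system of every lunar map, and in particular of every lunar monoid,
has hereditary SAP.
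\end{mainthm}

This contains the two main theorems of \cite[\S1 and \S5]{HQW24} and their
hereditary versions \cite[Thm.~4.1 and Cor.~5.1]{HQW24}.

\heading{II. A counting inequality.}
Represent the $C^*$-algebra in Definition~\ref{def-sap} faithfully on a Hilbert
space $H$. The matrices $\Gamma_\ell$ are real, so the bar may be dropped, and
\eqref{eq-sap} says that the two operators
\begin{align*}
T&=\sum_\ell c_\ell\otimes\Gamma_\ell:\ \ell^2(\cX;H)\to\ell^2(\cA;H),\\
\wT&=\sum_\ell c_\ell\otimes\Gamma_\ell\otimes\Gamma_\ell:\
\ell^2(\cX^2;H)\to\ell^2(\cA^2;H)
\end{align*}
have the same norm. For $a,b\in\cA$, consider the \emph{solution set}
\[
\Sol(a,b)=\{(x,y)\in\cX^2:\Phi(a,x)=\Phi(b,y)\}.
\]
The entry of $\Gamma_\ell\otimes\Gamma_\ell$ in row $(a,b)$ and column $(x,y)$ is
$\one(\Phi(a,x)=\Phi(b,y)=\ell)$. Hence
\begin{equation}\label{eq-T}
(Tf)(a)=\sum_{x\in\cX}c_{\Phi(a,x)}f(x),\qquad
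(\wT F)(a,b)=\sum_{(x,y)\in\Sol(a,b)}c_{\Phi(a,x)}F(x,y).
\end{equation}
Let $\cS$ be the set of all non-empty solution sets. A subset of $\cX^2$ which
arises from several pairs $(a,b)$ is counted only once.

\begin{mainthm}\label{thm-count}
Let $\Phi$ be coordinatewise injective, and suppose that each point of $\cX^2$
lies in at most $k$ members of $\cS$. Then, for every finitely supported family
$(c_\ell)$ in $B(H)$,
\[
\|T\|\le\|\wT\|\le\sqrt{k}\,\|T\|.
\]
\end{mainthm}

Theorem~\ref{thm-main} is the case $k=1$. Both theorems are proved in
\S\ref{sec-proof}, which uses only the definitions above and \eqref{eq-T}.

\heading{III. Relation with earlier work.}
The only earlier proof of Theorem~\ref{thm-main} known to us is the ten-step
argument of \cite[\S5.3]{HQW24}. It partitions subsets of $\cX^2$ and of $\cA^2$
into matched leaves, splits off a common kernel, and shows that
$\Gamma_\ell\otimes\Gamma_\ell$ sends each leaf into its partner. It then
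constructs two intertwining operators for each leaf and checks a commutative
diagram in three cases. The partition, the mapping property and the diagram all
depend on the lunar condition.

Here that construction is replaced by the row identity \eqref{eq-row}, which
holds for every $\Phi$, and by the sum \eqref{eq-count}. The lunar condition
serves only to evaluate the constant at the end. In particular, the argument
still applies when the solution sets overlap and the foliations do not exist.

Several ingredients are taken from \cite{HQW24}: the solution sets, the remark
that for a lunar map they are equal or disjoint (Lemma~5.4 there), the two uses
of coordinatewise injectivity (Step~7 there), and the diagonal test for the easy
inequality. Each is proved again below. The lunar condition goes back to Malcev
\cite{Mal37}, and relations whose sections are equal or disjoint are the
difunctional relations of Riguet \cite{Rig48}. For groups, slicing is the
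classical device behind Fell's principle, and it is also familiar from proofs of
Herz's theorem \cite{Her71} that $A_p(G)$ is an algebra. Absorption principles
for submonoids of groups were obtained by Katsoulis \cite{Kat23}.

\heading{IV. Further consequences.}
Section~\ref{sec-ex} concerns non-lunar maps and is not needed for
Theorem~\ref{thm-main}. It shows that the order $\sqrt{k}$ in
Theorem~\ref{thm-count} cannot be improved. It also settles Problems~3, 4 and~5
of \cite{HQW24}: a monoid with SAP need not be lunar, SAP need not pass to
submonoids, and a cancellative monoid can fail SAP. We do not decide whether
hereditary SAP implies the lunar condition.

\section{The monoid $(\N,+)$: an illustration}\label{sec-N}

Let $\Phi(a,x)=a+x$ on $\N\times\N$. Given $F\in\ell^2(\N^2;H)$ and $d\in\Z$, put
$f_d(x)=F(x,x+d)$, read as $0$ when $x+d<0$. By \eqref{eq-T},
\[
(\wT F)(a,b)=\sum_{x\in\N}c_{a+x}f_{a-b}(x)=(Tf_{a-b})(a).
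\]
Since $a$ and $a-b$ determine $b$,
\[
\|\wT F\|^2\le\sum_{d\in\Z}\|Tf_d\|^2\le\|T\|^2\sum_{d\in\Z}\|f_d\|^2
=\|T\|^2\|F\|^2 .
\]
In general, the set $\Sol(a,b)$ takes the place of the number $a-b$.

\section{Hankel systems of two-variable maps}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm-count}}
Let $F:\cX^2\to H$ be finitely supported.

\step{Step 1. The row identity.}
For a solution set $S$, define the slice
\[
f_S(x)=\sum_{y:\,(x,y)\in S}F(x,y),\qquad x\in\cX .
\]
Then \eqref{eq-T} reads
\begin{equation}\label{eq-row}
(\wT F)(a,b)=(Tf_{\Sol(a,b)})(a).
\end{equation}

\step{Step 2. The count.}
By coordinatewise injectivity, any three of the variables in the equation
$\Phi(a,x)=\Phi(b,y)$ determine the fourth. Applied to $y$, this shows that the
sum defining $f_S(x)$ has at most one term. Applied to $b$, it shows that for
given $a\in\cA$ and $S\in\cS$ there is at most one $b$ with $\Sol(a,b)=S$: use
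any point $(x,y)$ of $S$. Pairs with $\Sol(a,b)=\emptyset$ give $0$ in
\eqref{eq-row}. Therefore
\begin{equation}\label{eq-count}
\|\wT F\|^2\le\sum_{S\in\cS}\|Tf_S\|^2
\le\|T\|^2\sum_{S\in\cS}\ \sum_{(x,y)\in S}\|F(x,y)\|^2
\le k\,\|T\|^2\|F\|^2 .
\end{equation}

\step{Step 3. The lower bound.}
Given a finitely supported $f:\cX\to H$, take $F(x,y)=\one(x=y)f(x)$. Then
$\|F\|=\|f\|$, and $(\wT F)(a,a)=(Tf)(a)$ by \eqref{eq-T}. Thus
$\|T\|\le\|\wT\|$. \qed

\subsection{Proof of Theorem \ref{thm-main}}
Let $\Phi$ be lunar. If $\Sol(a,b)$ and $\Sol(a',b')$ share a point $(x,y)$, then
Definition~\ref{def-lunar} says that $\Sol(a,b)\subset\Sol(a',b')$, and by
symmetry the two sets are equal. So Theorem~\ref{thm-count} applies with $k=1$
and gives SAP. Apart from zero rows and columns, a compressed system
$\{P\Gamma_\ell Q\}$ is the Hankel system of the restriction of $\Phi$ to a
product of two subsets. This restriction is again lunar, so SAP is hereditary.
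\qed

\begin{remark}[Other exponents]
No inner product was used. Let $H$ be any Banach space, let $1\le p<\infty$, and
let \eqref{eq-T} act on $H$-valued $\ell^p$-spaces. Replacing squares by $p$-th
powers gives $\|T\|\le\|\wT\|\le k^{1/p}\|T\|$. For lunar monoids, the
possibility of an $\ell^p$ version is mentioned without proof in \cite{HQW24}.
\end{remark}

\begin{remark}[Factorization]
The proof in \cite{HQW24} also yields a factorization through partial isometries,
and this can be read off from \eqref{eq-row}. Take $H=\C$. Put
$(VF)(x,S)=f_S(x)$ and $(UG)(a,b)=G(a,\Sol(a,b))$, the latter being $0$ when
$\Sol(a,b)=\emptyset$. Then \eqref{eq-row} with $T=\Gamma_\ell$ is
\[
\Gamma_\ell\otimes\Gamma_\ell=U\,(\Gamma_\ell\otimes Id_{\ell^2(\cS)})\,V,
\qquad \ell\in\cL .
\]
For lunar $\Phi$, the $0$--$1$ matrices $U$ and $V$ have at most one non-zero
entry in each row and each column, so they are partial isometries.
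\end{remark}

\section{Examples and counter-examples}\label{sec-ex}

\subsection{The order $\sqrt{k}$ is optimal}
Let $k=2^m$ and let
$W=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]^{\otimes m}$. Then
$\|W\|=\sqrt{k}$, and exactly $k(k+1)/2$ entries of $W$ equal $1$. Take
$\cA=\cX=\{1,\dots,k\}\sqcup\{1',\dots,k'\}$. Let all values of $\Phi$ be
distinct, except that $\Phi(i,j)=\Phi(i',j')$ whenever $W_{ij}=1$. This map is
coordinatewise injective. The only solution set containing a point $(x,x)$ is the
diagonal, and any other point lies in $\Sol(a,b)$ for at most $k$ pairs $(a,b)$.
So the hypothesis of Theorem~\ref{thm-count} holds.

Choose scalars $c_\ell$ such that $T=W\oplus W$. The submatrix of $\wT$ with rows
$(i,i')$ and columns $(j,j')$ is $[\one(W_{ij}=1)]_{i,j}$. Testing it on constant
vectors gives
\[
\|\wT\|\ge\frac{k+1}{2}>\frac{\sqrt{k}}{2}\,\|T\|.
\]

\subsection{A non-lunar monoid with SAP}
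For a set $I\supset\{1,2\}$, let $\MM_I$ be the monoid with generators $p,q,r$
and $a_i,b_i,x_i,y_i$ $(i\in I)$, subject to
\begin{equation}\label{eq-rel}
a_ix_i=p,\qquad a_iy_i=q,\qquad b_ix_i=r\qquad(i\in I).
\end{equation}
The monoid $\MM_{\{1,2\}}$ is Malcev's cancellative semigroup that embeds in no
group \cite{Mal37}, with a unit adjoined; see also \cite[\S2]{EH24}. We say that
a monoid has SAP if its Hankel system does.

\begin{proposition}\label{prop-malcev}
Every $\MM_I$ is cancellative and not lunar. The monoid $\MM_\N$ has SAP, while
its submonoid $\MM_{\{1,2\}}$ does not.
\end{proposition}

\begin{proof}
\emph{Step 1. Factorizations.}
Two occurrences of left-hand sides of \eqref{eq-rel} in a word never overlap, and
contracting one creates no new occurrence. So each element is represented by a
unique \emph{reduced} word, meaning a word with no such occurrence. In particular
$\MM_{\{1,2\}}\subset\MM_\N$. Also $b_1y_1\ne b_2y_2$, whereas $a_1x_1=a_2x_2$,
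$b_1x_1=b_2x_2$ and $a_1y_1=a_2y_2$. Thus $\MM_I$ is not lunar.

Reduced words are multiplied by concatenation, followed by at most one
contraction at the junction. Hence every factorization $w=st$ comes from a
\emph{cut} of the reduced word $w$: at an end, between two letters, or inside a
letter $p$, $q$ or $r$ by means of one of the relations \eqref{eq-rel}. Different
cuts of $w$ give different left factors and different right factors, so $\MM_I$
is cancellative.

\step{Step 2. The monoid $\MM_{\{1,2\}}$ fails SAP.}
Let $e_{ij}$ be the matrix units of $M_2(\C)$, and take as the only non-zero
coefficients
\[
c_p=2e_{11},\qquad c_q=2e_{12},\qquad c_r=2e_{21},\qquad
c_{b_1y_1}=c_{b_2y_2}=-e_{22}.
\]
By Step 1, the non-zero part of $T$ is a direct sum of four blocks. Two of them
are the row and the column indexed by the unit. They have norm $\sqrt8$, because
$\sum c_wc_w^*=\sum c_w^*c_w=8e_{11}+6e_{22}$. The other two have rows $a_i,b_i$
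and columns $x_i,y_i$, and their norm is
\[
\left\|\begin{bmatrix}2e_{11}&2e_{12}\\2e_{21}&-e_{22}\end{bmatrix}\right\|
=\left\|\begin{bmatrix}2&2\\2&-1\end{bmatrix}\right\|=3 .
\]
So $\|T\|=3$. The submatrix of $\wT$ with rows $(a_1,a_2),(b_1,b_2)$ and columns
$(x_1,x_2),(y_1,y_2)$ has norm
\[
\left\|\begin{bmatrix}2e_{11}&2e_{12}\\2e_{21}&0\end{bmatrix}\right\|
=\left\|\begin{bmatrix}2&2\\2&0\end{bmatrix}\right\|=1+\sqrt5>3 .
\]

\step{Step 3. The solution sets of $\MM=\MM_\N$.}
Give $p,q,r$ degree $2$ and the other generators degree $1$. The degree is
additive, and only the unit has degree $0$. Suppose that $st=s't'$, and compare
the two cuts of this word.

Unless the cuts lie inside the same letter and use different indices, we have
$s'=sm$ or $s=s'm$ for some $m\in\MM$. By cancellation, $\Sol(s,s')$ is then
$\{(mv,v):v\in\MM\}$ or $\{(v,mv):v\in\MM\}$. Let $\cS_0$ be the set of all sets
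of these two forms.

In the remaining case, $(s,s')$ is $(ua_i,ua_j)$ or $(ub_i,ub_j)$ with $u\in\MM$
and $i\ne j$. Here $s$ and $s'$ are distinct and of equal degree, so no solution
for this pair falls under the first case. Consequently
\begin{align*}
\Sol(ua_i,ua_j)&=\{(x_iv,x_jv),\,(y_iv,y_jv):v\in\MM\}=:E_{ij},\\
\Sol(ub_i,ub_j)&=\{(x_iv,x_jv):v\in\MM\}.
\end{align*}
By cancellation and comparison of degrees, the members of $\cS_0$ are disjoint
from each other and from every $E_{ij}$. The sets $E_{ij}$ are pairwise disjoint,
as one sees from the first letters.

\step{Step 4. The monoid $\MM_\N$ has SAP.}
Let $(c_w)$ and $F$ be finitely supported. Choose an index $n\in\N$ which occurs
in no reduced word $w$ with $c_w\ne0$. For $i\ne j$, define a slice $g_{ij}$ by
\[
g_{ij}(x_nv)=F(x_iv,x_jv),\qquad g_{ij}(y_nv)=F(y_iv,y_jv)\qquad(v\in\MM),
\]
and $g_{ij}=0$ elsewhere. Since $c_{ub_ny_nv}=0$ for all $u,v\in\MM$, formula
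\eqref{eq-T} gives
\[
(\wT F)(ua_i,ua_j)=(Tg_{ij})(ua_n),\qquad
(\wT F)(ub_i,ub_j)=(Tg_{ij})(ub_n).
\]
Use these identities for these rows, and \eqref{eq-row} for all the others.
Summing as in \eqref{eq-count} and using the disjointness from Step 3, we obtain
\[
\|\wT F\|^2\le\sum_{S\in\cS_0}\|Tf_S\|^2+\sum_{i\ne j}\|Tg_{ij}\|^2
\le\|T\|^2\|F\|^2 .
\]
The proof of $\|T\|\le\|\wT\|$ in \S\ref{sec-proof} did not involve $k$, so the
two norms are equal.
\end{proof}

\end{document}
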